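\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\newterm}[1]{\textbf{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\env}{\widehat{\mathcal{C}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\samp}{\mathsf{samp}}
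\newcommand{\s}{\mathsf{s}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\prog}[2]{\bigl[\,#1\bigm|#2\,\bigr]}

\title{The Bayes Filter Process is a Markov Chain\\ in Every Markov Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fritz, Klingler, McNeely, Shah-Mohammed and Wang proved that the successive posteriors of a hidden Markov model form a Markov chain in every Markov category that has conditionals and is a.s.-compatibly representable. We remove these hypotheses: it is enough that the Bayes filter of the given model exists. The chain lives in a canonical extension of the category, which supplies the spaces of distributions, and its transition kernels involve no choices.

We also show that this formulation cannot be reduced to the earlier one. If the category has distribution objects of its own, then these agree with ours exactly under a.s.-compatibility, and without it the Markov property can fail for them. Moreover, while every Markov category with conditionals embeds fully faithfully into a representable one, there is one that embeds into no representable Markov category with conditionals.
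\end{abstract}

\tableofcontents

\section{Introduction}

In a \newterm{hidden Markov model}, a state evolves randomly and is seen only through noisy observations. The \newterm{Bayes filter} assigns to the observations made so far the posterior distribution of the current state. Since the observations are random, the posteriors form a stochastic process, the \newterm{filter process}. For finite models, Blackwell showed that it is a Markov chain~\cite{blackwell}. This fact underlies the ergodic theory of filtering~\cite{cvh}.

Fritz, Klingler, McNeely, Shah-Mohammed and Wang~\cite{hmm} developed filtering and smoothing in all \newterm{Markov categories with conditionals}, and they proved an abstract version of Blackwell's theorem. Unlike their algorithms, this theorem needs two further hypotheses. The category must be \emph{representable}, so that posteriors are points of an object. It must even be \emph{a.s.-compatibly} representable, so that these points do not depend on the chosen version of the filter. The first hypothesis excludes the categories $\mathsf{FinStoch}$ and $\mathsf{Gauss}$ of finite and Gaussian probability, and the second excludes graded possibility theory.

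The first two categories can be placed inside $\mathsf{BorelStoch}$, where the theorem applies. One might hope that every Markov category with conditionals has such an enlargement. We show that this hope is false, and that the Markov property holds nevertheless.

\subsection{Our contributions}

To every Markov category $\cC$ we associate an \newterm{envelope} $\env$. It is the Kleisli category of a probability monad $P$ and contains $\cC$ as a full Markov subcategory. We prove the following.
\begin{itemize}
\item Whenever the Bayes filter of a hidden Markov model in $\cC$ exists, the filter process is a Markov chain in $\env$, with explicit transition kernels (Theorem~\ref{thm:main}). Nothing is assumed about $\cC$.
\item If $\cC$ has conditionals, then $\env$ is representable (Theorem~\ref{thm:rep}), and the transition kernels are defined on the entire spaces of distributions.
\item If $\cC$ is representable, then its distribution objects agree with those of $\env$ if and only if it is a.s.-compatibly representable. This recovers the theorem of~\cite{hmm}. Conversely, that theorem with parameters implies a.s.-compatibility (Theorem~\ref{thm:compare}).
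\item Some Markov category with conditionals has no faithful Markov functor to any representable Markov category with conditionals (Theorem~\ref{thm:obstruction}).
\end{itemize}
We do not know for which categories without conditionals the envelope is representable. The main theorem does not use this property.

\subsection{Organization of the paper}

Section~\ref{sec:background} fixes notation, outlines the argument and discusses related work. In Section~\ref{sec:envelope}, we construct the envelope. In Section~\ref{sec:filter}, we prove the Markov property and derive statements inside the original category. Section~\ref{sec:obstruction} contains the counterexample.

\section{Background and Summary}\label{sec:background}

\subsection{Background on Markov categories}

A \newterm{Markov category} is a symmetric monoidal category with terminal unit $I$ and commutative comonoids $(\cop_A,\del_A)$ compatible with the tensor product~\cite{fritz}. A \newterm{Markov functor} is a strong symmetric monoidal functor preserving the comonoids. We take $\cC$ to be small and strict, which is harmless up to equivalence and a change of universe.

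\begin{notn}
We write $\pair{f,g}\coloneqq(f\otimes g)\,\cop$, and $m_Y$ for the marginal of $m$ on $Y$. Larger string diagrams are written by naming their wires, as in
\[
\prog{(b,g(a,b))}{b\gets f(a)}.
\]
The outputs stand to the left of the bar. Repeated variables are copied, unused ones are discarded, and each occurrence of a morphism is a separate box.
\end{notn}

A morphism $f$ is \newterm{deterministic} if $\pair{f,f}=\cop\,f$. The deterministic morphisms form a cartesian subcategory $\cC_{\det}$. The \newterm{almost sure equality} $f=_p g$ means $\pair{\id,f}p=\pair{\id,g}p$. A \newterm{conditional} of $m\colon A\to Y\otimes X$ is a morphism $c\colon A\otimes Y\to X$ with
\[
m=\prog{(y,c(a,y))}{y\gets m_Y(a)}.
\]
We use the following standard facts; see~\cite[Section~11]{fritz} and~\cite[Section~2.1]{hmm}.

\begin{lem}\label{lem:facts}
In any Markov category:
\begin{enumerate}
\item\label{f:unique} Any two conditionals of $m$ are $\pair{\id,m_Y}$-almost surely equal.
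\item\label{f:det} If $c$ is a conditional of $m$ and $\sigma$ is deterministic, then $c(\sigma\otimes\id_Y)$ is a conditional of $m\sigma$.
\item\label{f:iter} Conditioning on $Y$ and then on $Y'$ gives a conditional on $Y\otimes Y'$.
\item\label{f:causal} \emph{(Causality)} If all conditionals exist, then $f=_{gp}f'$ implies $fg=_pf'g$.
\end{enumerate}
\end{lem}

A Markov category is \newterm{representable} if every object $X$ has a \newterm{distribution object} $\s\colon QX\to X$, meaning that every $f\colon A\to X$ equals $\s f^\flat$ for a unique deterministic $f^\flat$. It is \newterm{a.s.-compatibly representable} if in addition $f=_pg$ implies $f^\flat=_pg^\flat$~\cite{fgpr}. We reserve the usual symbols $P$, $\samp$ and $\sharp$ for the envelope.

A \newterm{Markov chain} with kernels $h_0,\dots,h_n$ is a state of the form
\[
\prog{(z_0,\dots,z_n)}{z_0\gets h_0,\ z_1\gets h_1(z_0),\ \dots,\ z_n\gets h_n(z_{n-1})}.
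\]

\begin{defn}
A \newterm{hidden Markov model} is a sequence of morphisms $k_t\colon X_{t-1}\to Y_t\otimes X_t$ for $0\le t\le n$, where $X_{-1}\coloneqq I$. For $t\le s$, put $Y_{[t,s]}\coloneqq Y_t\otimes\dots\otimes Y_s$ and define $k_{t,s}\colon X_{t-1}\to Y_{[t,s]}\otimes X_s$ by
\[
k_{t,t}\coloneqq k_t,\qquad k_{t,s}\coloneqq(\id_{Y_t}\otimes k_{t+1,s})\,k_t.
\]
A version of the \newterm{Bayes filter} $\BF_t\colon Y_{[0,t]}\to X_t$ is a conditional of $k_{0,t}$.
\end{defn}

The models of~\cite{hmm} are the special case $k_t=\pair{g_t,\id}f_t$, with transition kernel $f_t$ and observation kernel $g_t$. We write $p_t\coloneqq(k_{0,t})_Y$ for the law of the observations. Since $k_{0,t}=(\id\otimes k_t)\pair{\id,\BF_{t-1}}p_{t-1}$, we have
\begin{equation}\label{eq:obs}
p_t=\pair{\id,(k_t\,\BF_{t-1})_Y}\,p_{t-1},
\end{equation}
and every conditional of $k_t\,\BF_{t-1}$ is a version of $\BF_t$.

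The result that we generalize is the following~\cite[Section~4.5]{hmm}. Suppose that $\cC$ has conditionals and is a.s.-compatibly representable, and let $u_t$ be a conditional of $k_t\s$. Then for all versions of the filter,
\begin{equation}\label{eq:old}
\begin{gathered}
\prog{(\BF_0^\flat(y_0),\dots,\BF_n^\flat(y_0,\dots,y_n))}{y\gets p_n}\\
\text{is the Markov chain with kernels }u_t^\flat\pair{\id,(k_t\s)_Y}.
\end{gathered}
\end{equation}

\subsection{Detailed outline}

The kernels in~\eqref{eq:old} come from conditioning the universal prior $\s$. In general, this prior need not exist, and when it does it need not admit a conditional. We instead update each prior $q\colon A\to X_{t-1}$ separately, and show that the updates fit together into one kernel.

The difficulty is that conditionals are unique only almost surely. We therefore first enlarge $\cC$ by \emph{regions}, on which almost sure equality becomes equality. The update of $q$ is then uniquely defined on the region of observations that can occur, and so it is natural in $A$. Next we pass to presheaves on regions. There, the morphisms into $X$ form an object $PX$, and a natural family of updates is the same thing as a kernel on distributions.

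\subsection{Related work}

\begin{itemize}
\item Virgo~\cite{virgo} treats filtering as a right adjoint, assuming strong representability and hence conditionals. Bannai and Kurisaki~\cite{bk} extend the filtering and smoothing recursions of~\cite{hmm} to models with feedback, working with measurable spaces.
\item Our kernel $H_t$ is an abstract form of the \emph{hyper normalisation} of Jacobs~\cite{jacobs}.
\item Regions are a variant of the free regular support completion of Fritz, Gonda, Lorenzin, Perrone and Stein~\cite{supports}. That construction assumes causality and gives supports to atomic morphisms. We need neither restriction, since we ask for a weaker universal property.
\item Embedding a category of effectful maps into a Kleisli category on presheaves is a standard device; see Power~\cite{power}. Simpson~\cite{simpson} introduced a probability monad on sheaves over sample spaces. Stein~\cite{stein} conjectures that every Markov category with conditionals embeds into the Kleisli category of such a monad, and anticipates that conditionals may be lost. Our site is different, so we do not settle that conjecture as stated. We do obtain an embedding of this kind, and we show that the loss can be unavoidable.
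\end{itemize}

\section{The envelope of a Markov category}\label{sec:envelope}

Throughout this section, $\cC$ is an arbitrary Markov category unless stated otherwise.

\subsection{Regions}

We describe a part of an object $A$ by listing the random elements that lie in it. Since we do not assume causality, these come with an environment.

\begin{defn}
A \newterm{region} $\bA$ is an object $A$ with a set of morphisms $m\colon W\to A\otimes E$, called \newterm{probes} with environment $E$. We require that if $m$ is a probe and $e\colon A\otimes E\to E'$ is any morphism, then
\begin{equation}\label{eq:closure}
\prog{(a,e(a,v))}{(a,v)\gets m}
\end{equation}
is a probe. A morphism $\bA\to\bB$ is represented by a morphism $f\colon A\to B$ such that $(f\otimes\id)m$ is a probe of $\bB$ for every probe $m$ of $\bA$. Two representatives $f,g$ are identified if $(f\otimes\id)m=(g\otimes\id)m$ for all probes $m$ of $\bA$.
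\end{defn}

Regions form a category $\cR$. By~\eqref{eq:closure}, $f$ and $g$ are identified if and only if $f\pr_A=_mg\,\pr_A$ for all probes $m$. We regard an object of $\cC$ as the region for which every morphism is a probe. A probe of $\bA\otimes\bB$ is defined to be a morphism $W\to A\otimes B\otimes E$ that is both a probe of $\bA$ with environment $B\otimes E$ and a probe of $\bB$ with environment $A\otimes E$.

\begin{lem}\label{lem:regions}
$\cR$ is a Markov category, and $\cC\to\cR$ is a fully faithful Markov functor.
\end{lem}

\begin{proof}
The probes of $\bA\otimes\bB$ are closed under~\eqref{eq:closure}, since those of each factor are. A probe of an iterated tensor product is a morphism that is a probe of every factor. Hence the tensor product is associative, symmetric and has unit $I$.

Let $f\colon\bA\to\bA'$, and let $m$ be a probe of $\bA\otimes\bB$. Then $(f\otimes\id\otimes\id)m$ is a probe of $\bA'$ by assumption, and of $\bB$ by~\eqref{eq:closure}. It depends only on the class of $f$, because $m$ is a probe of $\bA$. Thus the tensor product of morphisms is well-defined. Copying preserves probes by~\eqref{eq:closure}, and deleting does so trivially. All axioms are now inherited from $\cC$. The functor is full by definition, and faithful because $\id_A$ is a probe of $A$.
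\end{proof}

\begin{defn}
For $k\colon\bA\to\bB$, the \newterm{extension} $\bA.k$ is the region on $A\otimes B$ whose probes are the morphisms
\begin{equation}\label{eq:ext}
\prog{(a,b,e(a,b,v))}{(a,v)\gets m,\ b\gets k(a)},
\end{equation}
where $m$ is a probe of $\bA$ and $e$ is arbitrary.
\end{defn}

These are closed under~\eqref{eq:closure}, do not depend on the representative of $k$, and are probes of $\bA\otimes\bB$. So the identity of $A\otimes B$ represents a deterministic morphism
\[
\iota=\pair{\rho,j}\colon\bA.k\to\bA\otimes\bB,
\]
and $\pair{\id,k}$ represents a morphism $\bar k\colon\bA\to\bA.k$. We add the subscript $k$ to $\rho$ and $j$ when needed.

\begin{lem}\label{lem:ext}
Let $k\colon\bA\to\bB$ be a morphism of regions.
\begin{enumerate}
\item\label{e:as} Two morphisms out of $\bA.k$ are equal if and only if they are $\bar k$-almost surely equal. In particular, $f\iota=g\iota$ if and only if $f=_{\pair{\id,k}}g$.
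\item\label{e:base} If $\sigma\colon\bA'\to\bA$ is deterministic, then $\sigma\otimes\id_B$ represents a deterministic morphism $\sigma_k\colon\bA'.k\sigma\to\bA.k$, and $\sigma_k\,\overline{k\sigma}=\bar k\sigma$.
\item\label{e:push} Suppose that $\cC$ has conditionals. Let $l\colon\bA\to\bB'$, and let $c\colon A\otimes B\to B'$ in $\cC$ satisfy $c\pair{\id,k}=l$ for some representatives. Then $\pair{\pr_A,c}$ represents a morphism $\bA.k\to\bA.l$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{e:as} It suffices to test equality on the probes~\eqref{eq:ext} with $e=\id$. These tests say exactly that $\pair{\id,f}\bar k$ and $\pair{\id,g}\bar k$ agree on the probes of $\bA$.

\ref{e:base} Applying $\sigma\otimes\id_B$ to a probe of $\bA'.k\sigma$ gives a diagram with two occurrences of $\sigma(a')$. By determinism they can be merged, which gives
\[
\prog{(a,b,e(a',b,v))}{(a',v)\gets m,\ a\gets\sigma(a'),\ b\gets k(a)}.
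\]
The first two steps form a probe of $\bA$ with environment $(a',v)$, so this is a probe of $\bA.k$. Determinism depends only on the representative and the domain, so $\sigma_k$ is deterministic. The final equation is $\pair{\sigma,k\sigma}=\pair{\id,k}\sigma$.

\ref{e:push} Let $d$ be a conditional of $\prog{(c(a,b),b)}{b\gets k(a)}$. Then $\pair{\pr_A,c}$ sends the probe~\eqref{eq:ext} to
\[
\prog{(a,b',e(a,d(a,b'),v))}{(a,v)\gets m,\ b'\gets l(a)},
\]
which is a probe of $\bA.l$.
\end{proof}

\subsection{The envelope}

Let $i\colon\cR_{\det}\to\cR$ be the inclusion. Restriction $i^*$ of presheaves along $i$ has a left adjoint $i_!$. Since $i$ is strong symmetric monoidal, so is $i_!$ with respect to Day convolution~\cite{imkelly}, and on presheaves over the cartesian category $\cR_{\det}$, Day convolution is the product. Hence $P\coloneqq i^*i_!$ is a symmetric monoidal monad~\cite{kelly}. It sends the presheaf represented by $\bB$ to $\cR(-,\bB)$, and in particular $P1=1$. The Kleisli category of a symmetric monoidal monad with $P1=1$ on a cartesian category is a Markov category~\cite[Section~3]{fritz}.

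\begin{defn}
The \newterm{envelope} $\env$ is the Kleisli category of $P$. Its morphisms that come from natural transformations are called \newterm{pure}.
\end{defn}

Pure morphisms are deterministic. We identify each region with the presheaf that it represents, so that an element of $F(\bA)$ is a pure morphism $\bA\to F$. The Yoneda lemma, the coend formula for $i_!$ and the Kleisli adjunction give the following description.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Every morphism $\bA\to F$ in $\env$ has the form $\xi k$, with $k\colon\bA\to\bB$ in $\cR$ and $\xi\in F(\bB)$. Two pairs $(k,\xi)$ give the same morphism if and only if they are connected by a chain of relations $(\sigma k,\xi)\sim(k,\xi\sigma)$ with $\sigma$ in $\cR_{\det}$.
\item\label{E2} A morphism $\phi\colon G\to F$ is the same as a family of morphisms $\phi\xi\colon\bA\to F$, for $\xi\in G(\bA)$, that is natural with respect to $\cR_{\det}$.
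\item\label{E3} $PF(\bA)=\env(\bA,F)$. There is $\samp\colon PF\to F$ such that every $f\colon G\to F$ equals $\samp\,f^\sharp$ for a unique natural transformation $f^\sharp\colon G\to PF$. For pure $\sigma$, we have $(f\sigma)^\sharp=f^\sharp\sigma$.
\end{enumerate}

\begin{prop}\label{prop:embed}
The functors $\cC\to\cR\to\env$ are fully faithful Markov functors. If $f=_pg$ in $\cC$, then $f^\sharp=_pg^\sharp$ in $\env$.
\end{prop}

\begin{proof}
As a monoidal category, $\env$ is equivalent to the full subcategory of presheaves on $\cR$ of the form $i_!F$. Under this equivalence, $\cR\to\env$ is the Yoneda embedding, which is fully faithful and strong symmetric monoidal. It sends copy maps to diagonals. Together with Lemma~\ref{lem:regions}, this proves the first claim.

Let $p\colon W\to A$. If $f=_pg$, then $fj=gj$ on $W.p$ by Lemma~\ref{lem:ext}\ref{e:as}. Hence $f^\sharp j=g^\sharp j$, and
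\[
\pair{\id,f^\sharp}p=\pair{j,f^\sharp j}\bar p=\pair{j,g^\sharp j}\bar p=\pair{\id,g^\sharp}p.\qedhere
\]
\end{proof}

\subsection{Representability}

Property~\ref{E3} gives uniqueness among pure morphisms. Representability asks for uniqueness among all deterministic ones.

\begin{thm}\label{thm:rep}
If $\cC$ has conditionals, then $\env$ is representable, with distribution objects $PF$.
\end{thm}

\begin{proof}
We must show that $\phi=(\samp\,\phi)^\sharp$ for every deterministic $\phi\colon G\to PF$. By~\ref{E2}, we may assume that $G$ is a region $\bA$. By~\ref{E1} and~\ref{E3}, we then have $\phi=\xi^\sharp k$ with $k\colon\bA\to\bB$ and $\xi\colon\bB\to F$.

Consider triples $(l,\zeta_1,\zeta_2)$, where $l$ is a morphism of regions out of $\bA$ and $\zeta_1,\zeta_2$ are morphisms from its codomain to $F$. Call a triple \emph{diagonal} if $\zeta_1j_l=\zeta_2j_l$. We claim that this depends only on the morphism $\pair{\zeta_1^\sharp,\zeta_2^\sharp}\,l$. By~\ref{E1}, it is enough to show for deterministic $\sigma$ that
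\[
(\sigma l,\zeta_1,\zeta_2)\text{ is diagonal}\quad\Longleftrightarrow\quad(l,\zeta_1\sigma,\zeta_2\sigma)\text{ is diagonal}.
\]
By Lemma~\ref{lem:ext}\ref{e:push}, $\id\otimes\sigma$ represents a morphism $u\colon\bA.l\to\bA.\sigma l$. It satisfies $j_{\sigma l}u=\sigma j_l$, which gives the forward implication. For the converse, let $d$ be a conditional in $\cC$ of $\pair{\sigma,\id}l$. By the same lemma, $\pair{\pr_A,d}$ represents a morphism $v\colon\bA.\sigma l\to\bA.l$. In $\cR$ we have
\[
\prog{(b,\sigma(d(a,b)))}{b\gets\sigma l(a)}=\pair{\sigma,\sigma}l=\cop\,\sigma l,
\]
so that $\sigma j_lv=j_{\sigma l}$ by Lemma~\ref{lem:ext}\ref{e:as}. This gives the converse and proves the claim.

Determinism of $\phi$ says that the triples $(k,\xi,\xi)$ and $(\pair{k,k},\xi\pr_1,\xi\pr_2)$ give the same morphism. The first is diagonal, and hence so is the second. By Lemma~\ref{lem:ext}\ref{e:push}, $(a,b)\mapsto(a,b,k(a))$ represents a morphism $\bA.k\to\bA.\pair{k,k}$. Precomposing the diagonal equation with it yields $\xi j_k=\xi k\rho_k$. Since $j_k$ and $\rho_k$ are pure, we get $\xi^\sharp j_k=(\xi k)^\sharp\rho_k$. Precomposing with $\bar k$ finally gives $\phi=(\xi k)^\sharp=(\samp\,\phi)^\sharp$.
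\end{proof}

\section{The filter process in the envelope}\label{sec:filter}

Throughout this section, we fix a hidden Markov model $(k_t)_{t=0}^n$ in $\cC$ whose Bayes filters exist, and we fix arbitrary versions $\BF_0,\dots,\BF_n$.

\subsection{The transition kernels}

The state space of the chain consists of the priors from which filtering can be continued.

\begin{defn}
Let $0\le t\le n+1$. A \newterm{filter} for $q\colon\bA\to X_{t-1}$ is a family $(c_s)_{t\le s\le n}$ in which $c_s$ is a conditional of $k_{t,s}\,q$ in $\cR$. We write $S_{t-1}(\bA)$ for the set of those $q$ that have a filter.
\end{defn}

By Lemma~\ref{lem:facts}\ref{f:det}, $S_{t-1}$ is a subpresheaf of $PX_{t-1}$. We also write $q^\sharp$ for the pure morphism $\bA\to S_{t-1}$ given by $q$. The existence of the Bayes filters says that $S_{-1}=I$. If $\cC$ has conditionals, then $S_t=PX_t$ for all $t$, since we can condition a representative of $k_{t,s}\,q$ in $\cC$.

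\begin{lem}\label{lem:step}
Let $t\le n$, and let $(c_s)$ be a filter for $q\colon\bA\to X_{t-1}$. Put $\nu\coloneqq(k_tq)_Y$. Then
\[
q^+\coloneqq c_t\,\iota\colon\bA.\nu\to X_t
\]
is independent of the choice of $c_t$, and $(c_s(\iota\otimes\id))_{s>t}$ is a filter for $q^+$.
\end{lem}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:facts}\ref{f:unique} and~\ref{lem:ext}\ref{e:as}. For $s>t$, consider the two morphisms $\bA\otimes Y_t\to Y_{[t+1,s]}\otimes X_s$ given by
\[
\ell\coloneqq k_{t+1,s}\,c_t,\qquad\ell'\coloneqq\prog{(y',c_s(a,y,y'))}{y'\gets\ell_Y(a,y)}.
\]
Since $k_{t,s}=(\id\otimes k_{t+1,s})k_t$, the morphism $\ell$ is a conditional of $k_{t,s}\,q$ with respect to $Y_t$. In particular,
\[
(k_{t,s}\,q)_Y=\prog{(y,\ell_Y(a,y))}{y\gets\nu(a)}.
\]
Substituting this into the defining equation of $c_s$ shows that $\ell'$ is such a conditional as well. Hence $\ell\iota=\ell'\iota$. As $\iota$ is deterministic, this says that $c_s(\iota\otimes\id)$ is a conditional of $\ell\iota=k_{t+1,s}\,q^+$.
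\end{proof}

\begin{prop}\label{prop:H}
There is a unique morphism $H_t\colon S_{t-1}\to Y_t\otimes S_t$ in $\env$ such that, for all $q\in S_{t-1}(\bA)$,
\begin{equation}\label{eq:H}
H_t\,q^\sharp=\pair{j,(q^+)^\sharp}\,\bar\nu.
\end{equation}
\end{prop}

\begin{proof}
By~\ref{E2}, we only need to check that the right-hand side is natural. Let $\sigma\colon\bA'\to\bA$ be deterministic. By Lemma~\ref{lem:facts}\ref{f:det}, $(c_s(\sigma\otimes\id))$ is a filter for $q\sigma$. Thus $(q\sigma)^+=q^+\sigma_\nu$, and also $j_{\nu\sigma}=j_\nu\sigma_\nu$. Now Lemma~\ref{lem:ext}\ref{e:base} gives
\[
\pair{j_{\nu\sigma},((q\sigma)^+)^\sharp}\,\overline{\nu\sigma}=\pair{j_\nu,(q^+)^\sharp}\,\sigma_\nu\,\overline{\nu\sigma}=\pair{j_\nu,(q^+)^\sharp}\,\bar\nu\sigma.\qedhere
\]
\end{proof}

We write $h_t\colon S_{t-1}\to S_t$ for the marginal of $H_t$. After including $S_t$ into $PX_t$, equation~\eqref{eq:H} reads
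\begin{equation}\label{eq:Hexplicit}
H_t\,q^\sharp=\prog{(y,c^\sharp(a,y))}{y\gets(k_tq)_Y(a)}
\end{equation}
for any conditional $c$ of $k_tq$. So $H_t$ predicts an observation and returns it together with the resulting posterior.

\subsection{The Markov property}

Starting from $\Omega_{-1}\coloneqq I$ and $q_{-1}\coloneqq\omega_{-1}\coloneqq\id_I$, define
\[
\nu_t\coloneqq(k_tq_{t-1})_Y,\qquad\Omega_t\coloneqq\Omega_{t-1}.\nu_t,\qquad q_t\coloneqq q_{t-1}^+,\qquad\omega_t\coloneqq\bar\nu_t\,\omega_{t-1}.
\]
Thus $\Omega_t$ is a region on $Y_{[0,t]}$. By Lemma~\ref{lem:step} and induction, $q_t$ is represented by $\BF_t$ and has a filter represented by $(\BF_s)_{s>t}$. By~\eqref{eq:obs}, the state $\omega_t$ is represented by $p_t$. None of $\Omega_t$, $q_t$ and $\omega_t$ depends on the chosen versions.

\begin{defn}
Define pure morphisms $\Lambda_t\colon\Omega_t\to\bigotimes_{s\le t}(Y_s\otimes S_s)$ by $\Lambda_{-1}\coloneqq\id_I$ and $\Lambda_t\coloneqq\pair{\Lambda_{t-1}\rho,\,j,\,q_t^\sharp}$. The \newterm{filter process} is the marginal of $\Lambda_n\omega_n$ on $S_0\otimes\dots\otimes S_n$.
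\end{defn}

Under the inclusions $S_t\subseteq PX_t$, the filter process becomes the expected state
\begin{equation}\label{eq:process}
\prog{(\BF_0^\sharp(y_0),\dots,\BF_n^\sharp(y_0,\dots,y_n))}{y\gets p_n}.
\end{equation}

\begin{thm}\label{thm:main}
Let $\cC$ be any Markov category, and consider a hidden Markov model in $\cC$ whose Bayes filters exist. Then the joint law $\Lambda_n\omega_n$ of observations and posteriors is
\[
\prog{(y_0,\pi_0,\dots,y_n,\pi_n)}{(y_0,\pi_0)\gets H_0,\ \dots,\ (y_n,\pi_n)\gets H_n(\pi_{n-1})}.
\]
In particular, the filter process is the Markov chain with kernels $h_0,\dots,h_n$. If $\cC$ has conditionals, then $h_t$ is a morphism $PX_{t-1}\to PX_t$ depending only on $k_t$.
\end{thm}

\begin{proof}
On representatives, we have $\pair{\rho,\id}\bar\nu_t=\pair{\id,\bar\nu_t}$. Together with~\eqref{eq:H}, this gives
\begin{align*}
\Lambda_t\omega_t&=\bigl(\Lambda_{t-1}\otimes\pair{j,q_t^\sharp}\bigr)\pair{\rho,\id}\,\bar\nu_t\,\omega_{t-1}\\
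&=\bigl\langle\Lambda_{t-1},\,\pair{j,q_t^\sharp}\bar\nu_t\bigr\rangle\,\omega_{t-1}
=\pair{\Lambda_{t-1},\,H_t\,q_{t-1}^\sharp}\,\omega_{t-1}.
\end{align*}
For $t=0$, this equals $H_0$. For $t\ge1$, the morphism $\Lambda_{t-1}$ is deterministic and has $q_{t-1}^\sharp$ as its last component. Therefore
\[
\Lambda_t\omega_t=\pair{\id,H_t\,\pr_{S_{t-1}}}\,\Lambda_{t-1}\omega_{t-1},
\]
and the formula follows by induction. Discarding the observations gives the second claim. The third follows from $S_t=PX_t$ and~\eqref{eq:Hexplicit}.
\end{proof}

\begin{rmk}
The theorem applies, for example, to Markov kernels between arbitrary measurable spaces, where conditionals may fail to exist. It also shows that the posterior at time $t$ screens off all later observations and posteriors from the entire history up to time $t$.
\end{rmk}

\subsection{The representable case}

Suppose now that $\cC$ is representable. There are comparison maps $\theta_X\coloneqq\s^\sharp\colon QX\to PX$, and they satisfy $\theta f^\flat=f^\sharp$. Recall that the \newterm{parametric category} $\cC_W$ has as morphisms $A\to X$ the morphisms $W\otimes A\to X$ of $\cC$. It inherits conditionals, distribution objects and a.s.-compatibility from $\cC$~\cite{fgpr}.

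\begin{thm}\label{thm:compare}
For a representable Markov category $\cC$, the following are equivalent:
\begin{enumerate}
\item\label{c:as} $\cC$ is a.s.-compatibly representable.
\item\label{c:iso} Every $\theta_X$ is an isomorphism of presheaves.
\end{enumerate}
If $\cC$ has conditionals, then they are also equivalent to:
\begin{enumerate}[resume]
\item\label{c:chain} Statement~\eqref{eq:old} holds for every hidden Markov model in every $\cC_W$ and all versions of its filter.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{c:as}$\Rightarrow$\ref{c:iso}. At a region $\bA$, the map $\theta_X$ is
\[
\cR_{\det}(\bA,QX)\to\cR(\bA,X),\qquad u\mapsto\s u.
\]
Equality in $\cR$ is almost sure equality with respect to all probes. So $f\mapsto f^\flat$ is well-defined on classes by~\ref{c:as}, and it is a right inverse. Now let $u\colon\bA\to QX$ be deterministic in $\cR$. For a probe $m$ of $\bA$, put $m'\coloneqq\pair{\id,u\,\pr_A}m$. Determinism of $u$ gives $\s\,\pr_{QX}=_{m'}\s u\,\pr_A$, and hence $\pr_{QX}=_{m'}(\s u)^\flat\pr_A$ by~\ref{c:as}. Discarding the $QX$ output of $m'$ leaves $u\,\pr_A=_m(\s u)^\flat\pr_A$. Thus $u=(\s u)^\flat$ in $\cR$.

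\ref{c:iso}$\Rightarrow$\ref{c:as}. If $f=_pg$, then $\theta f^\flat=_p\theta g^\flat$ by Proposition~\ref{prop:embed}. Cancelling $\theta$ and using faithfulness gives $f^\flat=_pg^\flat$ in $\cC$.

\ref{c:as}$\Rightarrow$\ref{c:chain}. Since $\cC_W$ inherits the hypotheses, we may take $W=I$. Equation~\eqref{eq:Hexplicit} with $q=\s$ gives $h_t\theta=\theta\,u_t^\flat\pair{\id,(k_t\s)_Y}$. So the isomorphisms $\theta$ turn Theorem~\ref{thm:main} and~\eqref{eq:process} into~\eqref{eq:old}.

\ref{c:chain}$\Rightarrow$\ref{c:as}. Let $p\colon W\to A$, and let $f,g\colon A\to X$ satisfy $f=_pg$. Consider the model in $\cC_W$ with
\[
X_0=X_1=X,\qquad Y_0=A,\qquad Y_1=I,\qquad k_0=\pair{\id,f}p,\qquad k_1=\id_X.
\]
By conditioning $k_0$ on $X$, one sees that it even has the special form used in~\cite{hmm}. Both $\BF_0=f$ and $\BF_1=g$ are valid versions. Since $Y_1=I$, we have $u_1=\s$, and the kernel at time $1$ is the identity. So~\eqref{eq:old} says that $\pair{f^\flat,g^\flat}p$ factors through $\cop_{QX}$. The two projections are then $\pair{f^\flat,g^\flat}p$-almost surely equal, and causality gives $f^\flat=_pg^\flat$.
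\end{proof}

Without a.s.-compatibility, the process in~\eqref{eq:old} need not be a Markov chain for any choice of kernels.

\begin{exmp}
Take finite sets and normalized matrices over the semiring $\{0,\frac12,1\}$, with $\max$ as addition and $\min$ as multiplication. (A semiring of this kind separates the two notions of representability in~\cite{fgpr}.) The deterministic morphisms are the functions, so this Markov category is representable. A conditional of $m$ is given by $c(x|a,y)=1$ if $m(y,x|a)=m_Y(y|a)$, and $c(x|a,y)=m(y,x|a)$ otherwise.

Let $X_0=X_1=X_2=\{0,1\}$, $Y_0=\{y,y'\}$ and $Y_1=Y_2=I$. Let $k_1$ and $k_2$ be identities, and put $k_0(y,x)=1$ and $k_0(y',x)=\frac12$ for both $x$. Write $\alpha=(1,1)$ and $\beta=(1,\frac12)$. At every time, a version of the filter may send $y$ to $\alpha$ and $y'$ to either $\alpha$ or $\beta$. Choose $\beta$ at times $0$ and $2$, and $\alpha$ at time $1$. The process in~\eqref{eq:old} is then supported on $(\alpha,\alpha,\alpha)$ and $(\beta,\alpha,\beta)$. A Markov chain allowing both trajectories would also allow $(\alpha,\alpha,\beta)$, so this is not one. In the envelope, Theorem~\ref{thm:main} applies to all versions.
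\end{exmp}

\subsection{Parametrized filters}

Often the posteriors belong to a parametrized family, and then the chain can be realized in $\cC$ itself. Call $b\colon B\to X$ \newterm{identifiable} if $bu=_pbv$ implies $u=_pv$ for all states $p$ and all deterministic $u,v$. The next proof adapts the classical argument for transitive sufficient statistics~\cite{bahadur}.

\begin{prop}
Suppose that $\cC$ has conditionals and that $\BF_t=b_ts_t$ for all $t$, with $s_t\colon Y_{[0,t]}\to B_t$ deterministic and $b_t$ identifiable. Then
\[
\prog{(s_0(y_0),\dots,s_n(y_0,\dots,y_n))}{y\gets p_n}
\]
is a Markov chain in $\cC$.
\end{prop}

\begin{proof}
Fix $t\ge1$, put $T\coloneqq s_{t-1}\otimes\id_{Y_t}$, and let $w$ be a conditional of $k_tb_{t-1}$. Then $wT$ is a conditional of $k_t\,\BF_{t-1}$, so $b_ts_t=_{p_t}wT$. Let $T^\dagger$ be a conditional of $\pair{T,\id}p_t$, and put $\eta\coloneqq\pair{\id,T^\dagger T}p_t$. Both marginals of $\eta$ are $p_t$. Since $T$ is deterministic, for $i=1,2$ we have
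\[
\pair{\id,T\pr_i}\eta=\prog{(T^\dagger(z),T^\dagger(z),z)}{z\gets Tp_t}.
\]
Thus $T\pr_1=_\eta T\pr_2$. Causality gives $b_ts_t\pr_1=_\eta b_ts_t\pr_2$, and identifiability gives $s_t\pr_1=_\eta s_t\pr_2$. Discarding the second output of $\eta$ leaves $s_t=_{p_t}s_tT^\dagger T$. By~\eqref{eq:obs}, the law of $(s_0,\dots,s_t)$ therefore arises from that of $(s_0,\dots,s_{t-1})$ by applying the kernel $s_tT^\dagger\pair{\id,(k_tb_{t-1})_Y}$ to a copy of the last component.
\end{proof}

\begin{exmp}
In $\mathsf{FinStoch}$, take $B_t$ to be the finite set of values of $\BF_t$. This gives Blackwell's theorem. In $\mathsf{Gauss}$, take $s_t$ to be the mean of the Kalman filter, and let $b_t$ add centered noise with the filter covariance.
\end{exmp}

\section{An obstruction to keeping conditionals}\label{sec:obstruction}

We finally show that Theorem~\ref{thm:main} cannot be deduced from~\eqref{eq:old} by embedding $\cC$ into a category where the latter applies. The obstruction is a failure of Aumann's agreement theorem~\cite{aumann}: two observers with a common prior can have different posteriors that are common knowledge.

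\subsection{Gaussians over the dual numbers}

Let $D\coloneqq\R[\eps]/(\eps^2)$, ordered lexicographically with $\eps$ a positive infinitesimal. We write $r=r_0+\eps r_1$ for scalars, vectors and matrices, and call $r$ \emph{real} if $r_1=0$. Consider pairs $(M,\Sigma)\colon n\to m$ with $M\in D^{m\times n}$ and $\Sigma\in D^{m\times m}$ symmetric, thought of as $a\mapsto Ma+\mathcal N(0,\Sigma)$. They compose by
\[
(N,\Xi)(M,\Sigma)\coloneqq(NM,\;N\Sigma N^{\mathsf T}+\Xi).
\]
With block sums as the tensor product and the usual copy maps, they form a Markov category. The verification is the same as for $\mathsf{Gauss}$~\cite[Section~6]{fritz}, as it involves only matrix identities.

\begin{defn}
$(M,\Sigma)$ is \newterm{tame} if for every real vector $v$:
\begin{enumerate}
\item $v^{\mathsf T}\Sigma v\ge0$;
\item if $v^{\mathsf T}\Sigma v=0$, then $\Sigma v=0$ and $M^{\mathsf T}v$ is real.
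\end{enumerate}
\end{defn}

\begin{prop}
The tame morphisms form a Markov category $\cK$ with conditionals.
\end{prop}

\begin{proof}
Let $(M,\Sigma)$ be tame, so that $\Sigma_0$ is positive semidefinite. For any $w\in D^m$, either $w_0^{\mathsf T}\Sigma_0w_0>0$ or $\Sigma_0w_0=0$. In the first case $w^{\mathsf T}\Sigma w>0$, and in the second $w^{\mathsf T}\Sigma w=w_0^{\mathsf T}\Sigma w_0$. Hence
\begin{equation}\label{eq:pos}
w^{\mathsf T}\Sigma w\ge0,\qquad\text{and}\qquad w^{\mathsf T}\Sigma w=0\ \Longrightarrow\ w_0^{\mathsf T}\Sigma w_0=0.
\end{equation}

The structure morphisms are tame, and so are block sums of tame morphisms. For a composite as above and real $v$, put $w\coloneqq N^{\mathsf T}v$. The quadratic form of the composite is $w^{\mathsf T}\Sigma w+v^{\mathsf T}\Xi v\ge0$. If it vanishes, then both terms do. So $\Xi v=0$ and $w$ is real, and consequently $\Sigma w=0$ and $M^{\mathsf T}w$ is real. Thus the composite is tame.

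By Lemma~\ref{lem:facts}\ref{f:iter}, it suffices to condition on a single coordinate $y$. Write
\[
M=\begin{pmatrix}M_y\\M_x\end{pmatrix},\qquad\Sigma=\begin{pmatrix}s&c^{\mathsf T}\\c&\Sigma_x\end{pmatrix}.
\]
There is a vector $L$ with $c=sL$ which is real unless $s$ is invertible. Indeed, for $s_0>0$ take $L=c/s$. For $s_0=0<s_1$, we have $c_0=0$ and take $L=c_1/s_1$. For $s=0$, tameness gives $c=0$ and we take $L=0$. The composition formula shows that
\[
M'\coloneqq\begin{pmatrix}M_x-LM_y&L\end{pmatrix},\qquad\Sigma'\coloneqq\Sigma_x-sLL^{\mathsf T}
\]
is a conditional. It remains to show that it is tame.

For real $v$, put $w\coloneqq(-L^{\mathsf T}v,\,v)$. Then $\Sigma w=(0,\Sigma'v)$, and so $v^{\mathsf T}\Sigma'v=w^{\mathsf T}\Sigma w\ge0$. Suppose that this vanishes. We claim that $w$ is real, which is clear if $L$ is. Otherwise $s$ is invertible. By~\eqref{eq:pos} and tameness we have $\Sigma w_0=0$, and the first row of this equation gives $L^{\mathsf T}v=-(w_0)_y$. This proves the claim. Tameness now gives $\Sigma w=0$ and that $M^{\mathsf T}w$ is real. Hence $\Sigma'v=0$, and $M'^{\mathsf T}v=(M^{\mathsf T}w,L^{\mathsf T}v)$ is real.
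\end{proof}

\begin{exmp}\label{ex:aumann}
Let $a_1,a_2,x\colon3\to1$ be the projections, and let $p$ be the state with covariance
\[
\Sigma=\begin{pmatrix}1+\eps&1&\eps\\1&1&0\\\eps&0&1\end{pmatrix}.
\]
It is tame, since $(v_1+v_2)^2+v_3^2+\eps(v_1^2+2v_1v_3)>0$ for every real $v=(v_1,v_2,v_3)\neq0$. The morphism $f\colon a\mapsto\eps a+\mathcal N(0,1)$ and the state $q\coloneqq\mathcal N(0,1)$ are tame as well. We have
\begin{equation}\label{eq:aumann}
\begin{aligned}
fa_1&=_pfa_2,&\qquad\pair{a_1,x}p&=\pair{\id,f}a_1p,\\
\pair{a_2,x}p&=a_2p\otimes q,&\pair{a_1,x}p&\neq a_1p\otimes q.
\end{aligned}
\end{equation}
The first equation holds because both sides have variance $1$ and covariances $(\eps,\eps,0)$ with the three coordinates. The other statements can be read off from $\Sigma$. So an observer of $a_1$ has posterior $fa_1$ for $x$, and an observer of $a_2$ has posterior $q$. Each knows the posterior of the other, and yet they disagree.
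\end{exmp}

\subsection{The counterexample}

To turn the first equation of~\eqref{eq:aumann} into a strict one, we let morphisms depend on a state, in the spirit of Bayesian lenses~\cite{lenses}.

An object of the category $\cL$ is a pair $(A,\mathcal A)$, where $A$ is an object of $\cK$ and $\mathcal A$ is a set of states on $A$. A morphism $(A,\mathcal A)\to(B,\mathcal B)$ is a family $(f_r)_{r\in\mathcal A}$ of morphisms $f_r\colon A\to B$ with $f_rr\in\mathcal B$, each taken up to $r$-almost sure equality. The tensor product of two objects carries all states whose marginals lie in the given sets. Composition and tensor product of morphisms are
\[
(gf)_r\coloneqq g_{f_rr}\,f_r,\qquad(f\otimes g)_r\coloneqq f_{r_A}\otimes g_{r_B},
\]
and the structure morphisms are the constant families.

\begin{lem}
$\cL$ is a Markov category with conditionals.
\end{lem}

\begin{proof}
By causality in $\cK$, both operations respect almost sure equality. The axioms hold separately for each $r$. Now let $m\colon(A,\mathcal A)\to(Y,\mathcal Y)\otimes(X,\mathcal X)$, and choose representatives $m_r$. For a state $r'$ of $(A,\mathcal A)\otimes(Y,\mathcal Y)$, put $r\coloneqq r'_A$. If $r'=\pair{\id,(m_r)_Y}r$, let $c_{r'}$ be a conditional of $m_r$. Otherwise let $c_{r'}\coloneqq(m_r)_X\,\pr_A$. In both cases $c_{r'}r'=(m_r)_X\,r\in\mathcal X$, so $c$ is a morphism. The defining equation of a conditional involves only components of the first kind, and it holds for these.
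\end{proof}

\begin{thm}\label{thm:obstruction}
There is no faithful Markov functor from $\cL$ to a representable Markov category with conditionals.
\end{thm}

\begin{proof}
Equip the object $3$ with the single state $p$ of Example~\ref{ex:aumann}, and the object $1$ with all states. Then $p,q,f,a_1,a_2,x$ define morphisms of $\cL$, and the last three are deterministic. They satisfy~\eqref{eq:aumann}, now with the strict equation $fa_1=fa_2$.

Suppose that a functor as in the statement exists, and suppress it from the notation. Uniqueness of deterministic counterparts gives $f^\flat a_1=f^\flat a_2$. Call this morphism $z$. Using $z=f^\flat a_1$ and then $z=f^\flat a_2$, we obtain from~\eqref{eq:aumann} that
\[
\pair{\id,\s}\,zp=\pair{z,x}p=zp\otimes q.
\]
In other words, $\s=_{zp}q\,\del$. Since $zp=f^\flat(a_1p)$, causality gives $f=\s f^\flat=_{a_1p}q\,\del$. Therefore $\pair{a_1,x}p=a_1p\otimes q$ in the target category. By faithfulness this also holds in $\cL$, contradicting~\eqref{eq:aumann}.
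\end{proof}

\begin{rmk}
The envelope of $\cL$ is representable by Theorem~\ref{thm:rep}, so it does not have conditionals, and no other representable extension has them either. Nevertheless, Theorem~\ref{thm:main} shows that the filter process of every hidden Markov model in $\cL$ is a Markov chain.
\end{rmk}

\end{document}
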